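# Capacity of the Gaussian Multiple-Access Channel with Non-Signaling Senders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Senders that share entanglement, or more generally a non-signaling box, can exceed the classical capacity of a multiple-access channel. The assisted capacity is known when the receiver also shares the box. When only the senders share it, the problem has remained open even for the Gaussian channel. We determine the capacity region for two single-antenna senders, the sum capacity for two multi-antenna senders, and the sum capacity for any number of single-antenna senders of equal power. For any number of single-antenna senders with arbitrary powers, we show that the box is worth at most a factor $e$ in power, and that this constant is optimal. All upper bounds also hold for entanglement shared among the senders and the receiver. The same method gives the capacity region of the binary adder channel, whose sum capacity is $\log_2(3/2+\sqrt2)$ bits.

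## 1 INTRODUCTION

Several senders that reach one receiver through a common medium would benefit from correlating their signals, because correlated signals add coherently. With independent messages and classical resources, they cannot turn this effect into a higher rate. Nonlocal resources can change the capacity of a network (Quek and Shor, 2017), and entanglement between senders enlarges the capacity region of some multiple-access channels (Leditzky et al., 2020). These examples and their successors are built from nonlocal games (Seshadri et al., 2023; Nam et al., 2025). Much less is known for the standard channel models, including the Gaussian model of a wireless uplink.

Here we compute the capacity of the Gaussian channel when the senders share an arbitrary non-signaling box. The box lets them use correlated Gaussian inputs, at a cost in rate equal to the dependence between those inputs. For two senders, and for any number of senders of equal power, no other use of the box gives a higher sum rate.

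Section 2 defines the problem and states the results, and Section 3 sets up the tools. Section 4 proves the capacity theorems. Section 5 credits the earlier techniques on which the proofs rely, Section 6 gives numerical values, and Section 7 lists what remains open. Appendices A–D contain standard facts, two lemmas, the deferred proofs, and the binary adder channel.

## 2 BACKGROUND

Let $K\ge2$ and $[K]=\{1,\dots,K\}$. For $S\subseteq[K]$ we write $X_S=(X_k)_{k\in S}$ and $X_{-k}=X_{[K]\setminus\{k\}}$. Sums over $S$ are written $R(S)=\sum_{k\in S}R_k$, $P(S)=\sum_{k\in S}P_k$, and so on. Logarithms are natural unless bits are specified.

The scalar Gaussian multiple-access channel is
$$Y=X_1+\dots+X_K+Z,\qquad Z\sim\mathcal N(0,1),\tag{1}$$
where sender $k$ has power $P_k>0$. We put $P=P([K])$. The classical capacity region $\mathcal C^{\rm cl}(P_1,\dots,P_K)$ consists of the nonnegative rates with
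$$R(S)\le\tfrac12\log\bigl(1+P(S)\bigr)\quad\text{for all }S\tag{2}$$
(El Gamal and Kim, 2011). One definition covers all the forms of assistance that we study.

**Definition 1** (Assisted codes). A code of length $n$ has independent uniform messages $M_1,\dots,M_K$ and a finite set of codewords for each sender. The encoder is a family of positive semidefinite operators $\omega(x|m)$ on a finite-dimensional quantum system $E$, indexed by codeword tuples $x$ and message tuples $m$. It satisfies $\sum_x\operatorname{tr}\omega(x|m)=1$ and, for every $k$,
$$\sum_{x_k}\omega(x|m)\ \text{ does not depend on }m_k.\tag{3}$$
Given $m$, the tuple $x$ is sent with probability $\operatorname{tr}\omega(x|m)$, and $E$ is left in the state proportional to $\omega(x|m)$. The receiver decodes by a measurement of $E$ that depends on $Y^n$. The power constraint is $\mathbb E\sum_{i=1}^n\|X_{k,i}\|^2\le nP_k$.

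If $\dim E=1$, then $\omega$ is a *non-signaling box shared by the senders*, and the receiver is classical. If all parties share an entangled state and sender $k$ measures its part according to $m_k$, then the unnormalized states of the receiver's part satisfy (3).

Finite codeword sets cost no generality. Rounding each codeword toward zero on a fine finite grid preserves (3) and the power constraint, and changes the error probability arbitrarily little.

**Definition 2** (Capacity regions). A nonnegative rate tuple is achievable if some sequence of codes has vanishing average error probability and $\liminf\frac1nH(M_k)\ge R_k$ for all $k$. We write $\mathcal C^{\rm NS}$, $\mathcal C^{\rm Q}$ and $\mathcal C^{\rm A}$ for the tuples achievable with a sender box, with entanglement among all parties, and with arbitrary assisted codes. The corresponding sum capacities are $C^{\rm NS}$, $C^{\rm Q}$ and $C^{\rm A}$.

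These regions are closed, by a diagonal argument, and
$$\mathcal C^{\rm cl}\subseteq\mathcal C^{\rm NS}\subseteq\mathcal C^{\rm A},\qquad\mathcal C^{\rm cl}\subseteq\mathcal C^{\rm Q}\subseteq\mathcal C^{\rm A}.\tag{4}$$

For entangled senders, Pereg et al. (2025) gave inner and outer bounds and a multi-letter formula, which is difficult to evaluate. Nam et al. (2025) computed sender-assisted sum capacities for a class of channels induced by games. They note that it is open which channels benefit from such assistance.

Fawzi and Fermé (2024) asked how large the gain can be on natural channels. They studied a stronger resource, a box that also takes the receiver's observation as an input. For two senders they proved the cut-set bound
$$R(S)\le I(X_S;Y\mid X_{S^c})\quad\text{for all }S,\tag{5}$$
in which the inputs may be dependent. Yao and Jafar (2026) then showed that (5) is the capacity region for that resource, on every discrete memoryless channel and for every $K$. Their channel inputs are independent of the messages, so their scheme does not help a classical receiver. To our knowledge, (5) has been the best evaluable bound on both $\mathcal C^{\rm NS}$ and $\mathcal C^{\rm Q}$ for the Gaussian and binary adder channels. On channel (1) it allows an unbounded gain in power (Appendix C.3).

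### Main contribution

For two senders on channel (1), we prove that $\mathcal C^{\rm NS}=\mathcal C^{\rm A}$, and that this region is the union of the sets
$$\begin{aligned}R_k&\le\tfrac12\log\bigl(1+(1-\rho^2)P_k\bigr),\qquad k=1,2,\\R_1+R_2&\le\tfrac12\log\Bigl[(1-\rho^2)\bigl(1+P_1+P_2+2\rho\sqrt{P_1P_2}\bigr)\Bigr]\end{aligned}\tag{6}$$
over $0\le\rho\le\rho_0$. Here $\rho_0\in(0,1)$ solves $\rho_0=(1-\rho_0^2)\sqrt{P_1P_2}$. We also find the sum capacity for two senders with any numbers of antennas.

For $K$ senders of equal power, we prove that $C^{\rm NS}=C^{\rm A}=\Phi_K(P)$, where
$$\begin{aligned}\Phi_K(P)&:=\max_{0\le\rho<1}f(\rho),\\f(\rho)&:=\frac12\log\frac{\bigl[1+P(1+(K-1)\rho)\bigr](1-\rho)\bigl(1+(K-1)\rho\bigr)^{K-1}}{\bigl(1+(K-2)\rho\bigr)^K}.\end{aligned}\tag{7}$$
For every $K$ and all powers, we prove that
$$\mathcal C^{\rm A}(P_1,\dots,P_K)\subseteq\mathcal C^{\rm cl}(eP_1,\dots,eP_K).\tag{8}$$
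These results have two consequences.

1. **The size of the non-signaling gain.** A box increases the two-sender sum capacity at all powers. Its largest possible value is a power factor $32/27$ for two senders, and a factor $e$ when the number of senders is unrestricted.
2. **A limit on entanglement.** Entanglement adds at most half a nat to the sum capacity of (1), for any number of senders, even if the receiver shares it.

## 3 PRELIMINARIES

### 3.1 Gaussian Setup

**Notation.** The symbols $\preceq$ and $\prec$ refer to the Loewner order, and $\mathbf 1$ is the all-ones vector. Sets $S$ that index rate bounds are nonempty.

**Assumption 1** (Vector Gaussian channel). The inputs are $X_k\in\mathbb R^{d_k}$, the powers $P_k$ are positive, and the memoryless channel is
$$Y=\sum_{k=1}^KH_kX_k+Z=HX+Z,\qquad Z\sim\mathcal N(0,I_{d_Y}),\tag{9}$$
with every $H_k\neq0$.

We call $\Sigma\succeq0$ *feasible* if its diagonal blocks satisfy $\operatorname{tr}\Sigma_{kk}\le P_k$. For $X\sim\mathcal N(0,\Sigma)$, put
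$$V_S:=\operatorname{Cov}\Bigl(\sum_{k\in S}H_kX_k\Bigm|X_{S^c}\Bigr),\qquad V_k:=V_{\{k\}}.$$

### 3.2 Information and Matrix Tools

**Two rate functionals.** Let $W$ be a garbling of the output, so that $X-Y-W$ is a Markov chain. Define
$$F_S:=\sum_{k\in S}h(X_k\mid X_{-k})-h(X_S\mid Y,X_{S^c}),\tag{10}$$
$$G_S:=I(X_S;Y\mid W,X_{S^c})+\sum_{k\in S}I(X_k;W\mid X_{-k}).\tag{11}$$
We use (10) for nondegenerate Gaussian inputs, and also for finitely supported inputs, with Shannon entropy in place of $h$. The subscript is dropped when $S=[K]$.

Expanding (11) in entropies of the inputs gives
$$G_S-F_S=h(X_S\mid W,X_{S^c})-\sum_{k\in S}h(X_k\mid W,X_{-k})\ge0.\tag{12}$$
The inequality follows from the chain rule. Equality holds if the inputs are conditionally independent given $W$.

**Gaussian garblings.** For $0\preceq B\preceq I$ and an independent $Z'\sim\mathcal N(0,I)$, let
$$W:=B^{1/2}Y+(I-B)^{1/2}Z'.\tag{13}$$
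Then $W$ equals $B^{1/2}HX$ plus standard Gaussian noise. If $X\sim\mathcal N(0,\Sigma)$ with $\Sigma\succ0$, it follows that
$$\operatorname{Cov}(X\mid W)^{-1}=\Sigma^{-1}+H^\top BH.\tag{14}$$
Thus (12) is an equality whenever this matrix is block diagonal.

We write $F_S(\Sigma)$ and $G_S(\Sigma,B)$ for the Gaussian values of (10) and (11). For every $\Sigma\succeq0$,
$$G_S(\Sigma,B)=\frac12\log\frac{\det(I+V_S)}{\det(I+BV_S)}+\frac12\sum_{k\in S}\log\det(I+BV_k),\tag{15}$$
which is continuous in $B$.

**Concavity in the covariance.** Let $B\prec I$. For a linear map $L$, let $A_S(\Sigma,L)$ and $A'_k(\Sigma,L)$ be the second-moment matrices of $Y-L(W,X_{S^c})$ and $W-L(X_{-k})$. For any input law, they depend on that law only through $\Sigma=\mathbb E[XX^\top]$. They are positive definite, affine in $\Sigma$, and nondecreasing in $\Sigma$.

Linear estimation is optimal for Gaussian variables, so
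$$\begin{aligned}G_S(\Sigma,B)={}&\min_L\tfrac12\log\det\bigl(2\pi e\,A_S(\Sigma,L)\bigr)-h(Y\mid W,X)\\&+\sum_{k\in S}\Bigl[\min_L\tfrac12\log\det\bigl(2\pi e\,A'_k(\Sigma,L)\bigr)-h(W\mid X)\Bigr].\end{aligned}\tag{16}$$
The subtracted entropies are finite and do not depend on the input. Hence $G_S(\cdot,B)$ is concave, nondecreasing and upper semicontinuous on the positive semidefinite cone. Concavity and monotonicity extend to all $B\preceq I$ by continuity in $B$.

**A family of scalar inputs.** On channel (1), take $q_1,\dots,q_K>0$ with sum $q$, and $t\ge0$ with $tq<1$. Define $\Sigma\succ0$ by
$$\Sigma^{-1}=\operatorname{diag}(1/q_1,\dots,1/q_K)-t\mathbf 1\mathbf 1^\top,\qquad\text{so that}\quad\Sigma_{kk}=q_k+\frac{tq_k^2}{1-tq}.\tag{17}$$
The variance of $X_k$ given $X_{-k}$ is $q_k/(1-tq_k)$. The precision matrix of $X_S$ given $(Y,X_{S^c})$ is $\operatorname{diag}(1/q_k)_{k\in S}+(1-t)\mathbf 1\mathbf 1^\top$. Therefore
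$$F_S(\Sigma)=\tfrac12\log\bigl(1+(1-t)q(S)\bigr)-\tfrac12\sum_{k\in S}\log(1-tq_k).\tag{18}$$
If $t\le1$, the choice $B=t$ makes (14) diagonal, and so $G_S(\Sigma,t)=F_S(\Sigma)$.

## 4 CAPACITY IN CLOSED FORM

We will show that $F_S$ gives an inner bound and $G_S$ an outer bound. By (12), the task is then to find a garbling that makes the best inputs conditionally independent.

### 4.1 Maximum-Determinant Input

For $K=2$, the functional $F$ equals $I(X_1,X_2;Y)-I(X_1;X_2)$, so
$$F(\Sigma)=\frac12\log\frac{\det(I+H\Sigma H^\top)\,\det\Sigma}{\det\Sigma_{11}\det\Sigma_{22}}.\tag{19}$$

**Proposition 1** (The optimal input determines a garbling). *Let $K=2$ and fix $\Sigma_{11},\Sigma_{22}\succ0$. Let $\mathcal F$ be the set of positive semidefinite matrices with these diagonal blocks. The determinant product in the numerator of (19) has a unique maximizer $\Sigma^\star$ on $\mathcal F$, and $\Sigma^\star\succ0$. Put*
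$$B^\star:=(I+H\Sigma^\star H^\top)^{-1}.$$
*Then $0\prec B^\star\preceq I$, the matrix $(\Sigma^\star)^{-1}+H^\top B^\star H$ is block diagonal, and*
$$G(\Sigma,B^\star)\le F(\Sigma^\star)\qquad\text{for all }\Sigma\in\mathcal F.\tag{20}$$

*Proof.* The set $\mathcal F$ is compact and convex. The determinant product is continuous, is positive when $\Sigma_{12}=0$, and vanishes at singular $\Sigma$. A maximizer therefore exists and is positive definite. It is unique because $\log\det(I+H\Sigma H^\top)$ is concave and $\log\det\Sigma$ is strictly concave. The bounds on $B^\star$ are immediate.

The gradient of $F$ with respect to $\Sigma_{12}$ is the $(1,2)$ block of
$$\Sigma^{-1}+H^\top(I+H\Sigma H^\top)^{-1}H.$$
It vanishes at $\Sigma^\star$, which proves block diagonality.

By (12) and (14), the function $G(\cdot,B^\star)-F$ is nonnegative near $\Sigma^\star$ and equals zero at $\Sigma^\star$. Both terms are differentiable there. Hence the gradient of $G(\cdot,B^\star)$ with respect to $\Sigma_{12}$ also vanishes at $\Sigma^\star$. Since $G(\cdot,B^\star)$ is concave, its maximum on $\mathcal F$ is $G(\Sigma^\star,B^\star)=F(\Sigma^\star)$. ∎

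Up to an invertible linear map, this garbling is the original channel with the noise covariance replaced by the covariance of the output.

### 4.2 Outer Bound for Assisted Codes

**Proposition 2** (Outer bound). *Under Assumption 1, for every rate tuple in $\mathcal C^{\rm A}$ there is a feasible $\Sigma$ such that*
$$R(S)\le G_S(\Sigma,B)\qquad\text{for all }S\text{ and all }0\preceq B\preceq I.$$

The proof is in Appendix C.1. The choice $B=0$ recovers (5). Since one $\Sigma$ serves all $B$, we may choose $B$ as a function of $\Sigma$. On channel (1), monotonicity also lets us assume $\Sigma_{kk}=P_k$.

### 4.3 Achievability and the Capacity Theorems

**Proposition 3** (Inner bound). *Consider either a channel satisfying Assumption 1 with input $\mathcal N(0,\Sigma)$, where $\Sigma\succ0$ is feasible, or a finite-alphabet channel with any input law. Suppose that $F_S>0$ for all $S$. Then every nonnegative tuple with $R(S)\le F_S$ for all $S$ belongs to $\mathcal C^{\rm NS}$.*

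The proof is in Appendix C.2. For a feasible member of the family (17) with $t\le1$, all the values (18) are positive. By concavity of the logarithm, the rates
$$R_k=\frac{q_k}{2q}\log\bigl(1+(1-t)q\bigr)-\frac12\log(1-tq_k)$$
satisfy every constraint. Consequently,
$$C^{\rm NS}\ge F(\Sigma)\quad\text{for every feasible }\Sigma\text{ of the form (17) with }t\le1.\tag{21}$$

**Theorem 1** (Two senders). *Let $K=2$.*

*(a) Under Assumption 1,*
$$C^{\rm NS}=C^{\rm A}=\sup_{\Sigma\succ0\ \text{feasible}}\ \frac12\log\frac{\det(I+H\Sigma H^\top)\,\det\Sigma}{\det\Sigma_{11}\det\Sigma_{22}}.$$

*(b) On channel (1), $\mathcal C^{\rm NS}=\mathcal C^{\rm A}$ is the union of the sets (6) over $0\le\rho\le\rho_0$. With $a=1+P_1+P_2$ and $b=2\sqrt{P_1P_2}$, the sum capacity is*
$$\tfrac12\log\bigl[(1-\rho_\star^2)(a+b\rho_\star)\bigr]>\tfrac12\log a,\qquad\rho_\star=\frac{b}{a+\sqrt{a^2+3b^2}}.$$

*Proof.* (a) Take a feasible $\Sigma\succ0$, and let $\Sigma^\star$ be the optimizer of Proposition 1 with the same diagonal blocks. At $\Sigma^\star$ we have $F_{\{k\}}=I(X_k;Y\mid X_{-k})>0$. Comparison with independent inputs gives $F>0$. Applying (12) with $W=Y$ gives $F\le F_{\{1\}}+F_{\{2\}}$. Proposition 3 therefore achieves the sum rate $F(\Sigma^\star)\ge F(\Sigma)$.

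Conversely, take a rate pair in $\mathcal C^{\rm A}$ and the matrix $\Sigma$ of Proposition 2. For $\varepsilon>0$, apply Proposition 1 to the diagonal blocks of $\Sigma+\varepsilon I$. Then
$$R_1+R_2\le G(\Sigma,B^\star)\le G(\Sigma+\varepsilon I,B^\star)\le F(\Sigma^\star).$$
With $c=\min_kP_k/(P_k+\varepsilon d_k)$, the matrix $c\Sigma^\star$ is feasible. By (19),
$$F(c\Sigma^\star)\ge F(\Sigma^\star)+\tfrac{d_Y}{2}\log c.$$
Letting $\varepsilon\to0$ proves (a).

(b) Let $\Sigma_\rho$ have diagonal $(P_1,P_2)$ and correlation coefficient $\rho$. The three bounds in (6) are the values $F_S(\Sigma_\rho)$. The off-diagonal entry of $\Sigma_\rho^{-1}$ is $-t(\rho)$, where
$$t(\rho)=\frac{\rho}{(1-\rho^2)\sqrt{P_1P_2}}.$$
This function increases from $0$ to $1$ on $[0,\rho_0]$. On that interval $\Sigma_\rho$ has the form (17) with $t\le1$, so Proposition 3 gives achievability.

For the converse, Proposition 2 supplies a matrix $\Sigma_\rho$ with $|\rho|\le1$. By (15), the two individual bounds of (6) hold for this $\rho$. There are three cases.

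- If $\rho<0$, the choice $B=0$ gives $R_1+R_2\le\frac12\log a$. The pair lies in the set (6) with parameter $0$.
- If $0\le\rho\le\rho_0$, the choice $B=t(\rho)$ gives $R_1+R_2\le F(\Sigma_\rho)$.
- If $\rho>\rho_0$, the pair satisfies the individual bounds with parameter $\rho_0$. These imply the sum bound with parameter $\rho_0$, because $F(\Sigma_{\rho_0})=G(\Sigma_{\rho_0},1)$ is their sum.

Finally, the derivative of $(1-\rho^2)(a+b\rho)$ is $b-2a\rho-3b\rho^2$. Its positive root $\rho_\star$ is the unique maximizer on $[-1,1]$. Proposition 1 gives $t(\rho_\star)=1/(a+b\rho_\star)<1$, so $\rho_\star<\rho_0$. The sum rate $F(\Sigma_{\rho_\star})$ is achieved by (21). ∎

**Theorem 2** (Any number of senders of equal power). *On channel (1), $C^{\rm A}\le\Phi_K(P)$ for all powers with sum $P$. If the powers are equal, then $C^{\rm NS}=C^{\rm A}=\Phi_K(P)$.*

*Proof.* Let $\Sigma_\rho=\frac PK[(1-\rho)I+\rho\mathbf 1\mathbf 1^\top]$. For $0\le\rho<1$, this matrix has the form (17) with
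$$q_k=\frac PK(1-\rho),\qquad t(\rho)=\frac{K\rho}{P(1-\rho)(1+(K-1)\rho)}.$$
Substitution in (18) gives $F(\Sigma_\rho)=f(\rho)$.

The reciprocal of $t(\rho)$ is proportional to $1/\rho+K-2-(K-1)\rho$. Hence $t$ increases from $0$ to $\infty$, and $t(\rho_1)=1$ for a unique $\rho_1\in(0,1)$. For equal powers, (21) shows that $f(\rho)$ is achievable whenever $0\le\rho\le\rho_1$.

For the converse, take $\Sigma$ from Proposition 2, with $\Sigma_{kk}=P_k$. The function $G(\cdot,B)$ is concave and invariant under permutations of the senders. Averaging $\Sigma$ over permutations gives a $\rho\in[-1/(K-1),1]$ such that
$$R([K])\le G(\Sigma_\rho,B)\qquad\text{for all }B\in[0,1].$$
If $\rho<0$, then $G(\Sigma_\rho,0)\le f(0)$. If $0\le\rho\le\rho_1$, then $G(\Sigma_\rho,t(\rho))=f(\rho)$.

If $\rho>\rho_1$, we use $B=1$. The conditional variance
$$V_k=\frac PK\Bigl(1-\frac{(K-1)\rho^2}{1+(K-2)\rho}\Bigr)$$
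decreases on $[0,1]$, and therefore
$$G(\Sigma_\rho,1)=\tfrac K2\log(1+V_k)\le G(\Sigma_{\rho_1},1)=f(\rho_1).$$

In all three cases, $R([K])\le\max_{[0,\rho_1]}f$. By (12), the last display also gives $f(\rho)\le f(\rho_1)$ for $\rho_1<\rho<1$. Thus $\max_{[0,\rho_1]}f=\Phi_K(P)$. ∎

**Theorem 3** (Arbitrary powers and the factor $e$). *Let $\Psi(x)=x/2$ for $0\le x\le1$ and $\Psi(x)=\frac12\log(ex)$ for $x\ge1$. On channel (1), every tuple in $\mathcal C^{\rm A}$ satisfies $R(S)\le\Psi(P(S))$ for all $S$. With $\delta=\max_kP_k/P$,*
$$\Psi(P)+\log\bigl(1-\sqrt\delta\bigr)\le C^{\rm NS}\le C^{\rm A}\le\Psi(P).\tag{22}$$
*The inclusion (8) holds, and $e$ cannot be replaced by a smaller constant, even for $\mathcal C^{\rm NS}$.*

*Proof.* For $0<t\le1$ we have $(1+V_S)/(1+tV_S)\le1/t$ and $V_k\le P_k$. Proposition 2 and (15) give
$$R(S)\le\tfrac12\log\tfrac1t+\tfrac t2P(S).$$
At $t=\min\{1,1/P(S)\}$, the right side equals $\Psi(P(S))$.

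The inclusion (8) follows from $\Psi(x)\le\frac12\log(1+ex)$. This inequality is clear for $x\ge1$. On $[0,1]$ it holds because $\log(1+ex)-x$ is concave and nonnegative at both endpoints.

For the lower bound, put $\eta=\sqrt\delta$, $t=\min\{1,1/P\}$ and $q_k=(1-\eta)P_k$. Then $tq\le1-\eta$ and $tq_k\le\eta^2$. By (17), $\Sigma_{kk}\le(1-\eta)(1+\eta)P_k\le P_k$, so $\Sigma$ is feasible. Now (18) and (21) give
$$\begin{aligned}C^{\rm NS}&\ge\tfrac12\log\bigl(1+(1-t)(1-\eta)P\bigr)+\tfrac12(1-\eta)tP\\&\ge\tfrac12\log\bigl(1+(1-t)P\bigr)+\tfrac12tP+\tfrac12\log(1-\eta)-\tfrac\eta2\\&\ge\Psi(P)+\log(1-\eta).\end{aligned}$$

Suppose that $\mathcal C^{\rm NS}$ satisfies (8) with a constant $c$ in place of $e$. For equal powers and $P\ge1$, (22) gives $eP(1-K^{-1/2})^2\le1+cP$. Letting $K$ and $P$ tend to infinity gives $c\ge e$. ∎

**Corollary 1** (Entanglement). *On channel (1), $C^{\rm Q}\le\frac12\log(1+P)+\frac12$. For two senders, both $\mathcal C^{\rm Q}$ and $\mathcal C^{\rm NS}$ lie in $\mathcal C^{\rm cl}(\frac{32}{27}P_1,\frac{32}{27}P_2)$, and this constant is optimal for $\mathcal C^{\rm NS}$.*

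*Proof.* The first claim follows from (4) and (8). For the second, the expression in square brackets in (6) is at most $1+(1-\rho^2)(1+\rho)P$. The coefficient of $P$ has maximum $32/27$, attained at $\rho=1/3$. Taking $\rho=1/3$ and $P_1=P_2\to\infty$ shows optimality. ∎

**Remark 1** (Interpretation of the rate loss). The achievable sum rate $F$ is $I(X;Y)$ minus the dual total correlation of the inputs (Han, 1978). For two senders, the gap (12) is $I(X_1;X_2\mid W)$. Its infimum over garblings is the intrinsic information of Maurer and Wolf (1999). Proposition 1 shows that the optimal Gaussian inputs have zero intrinsic information given the output.

## 5 RELATED WORK

**Auxiliary outputs.** Introducing an auxiliary variable to create conditional independence in a converse goes back to Ozarow (1980). Kang, Liu and Chong (2015) applied this device to the Gaussian multiple-access diamond network. The closest earlier work is that of Saeedi Bidokhti and Kramer (2016). The two-sender form of (11) appears in their upper bound for diamond networks, which they evaluate for Gaussian and binary adder channels. Gohari and Kramer (2020) use auxiliary receivers in bounds for many terminals. Lemma 1 below shows that condition (3) alone implies the bound (11), for any number of senders and with quantum side information.

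**Correlated codewords and exact boxes.** Selecting dependent codewords from independent lists is due to Marton (1979). Noorzad, Effros and Langberg (2018) use it for multiple-access encoders that communicate with a helper node. We weight the lists as in the likelihood encoder (Song, Cuff and Poor, 2016), and show that a box can make the selection without communication.

Making the box exactly non-signaling requires care for three or more parties (Lancien and Winter, 2016; Holden and Kalai, 2019). Lemma 2 does this with an arbitrarily small loss, using the parametrization of a box by its marginals (Collins and Gisin, 2004).

**Maximum-determinant methods.** Sheelo, Golan and Pakman (2026) evaluate Gaussian union information by constructing a Gaussian observation from a maximum-determinant optimizer and certifying garblings through the Loewner order. Proposition 1 uses this technique for a different determinant problem.

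**Feedback.** Theorems 1(b) and 2 parallel the two-sender feedback region of Ozarow (1984) and the symmetric feedback sum capacity of Sula, Gastpar and Kramer (2020). For two senders, feedback attains the cut-set bound, while a sender box loses the term $I(X_1;X_2)$ in the sum constraint.

## 6 NUMERICAL VALUES

**Comparison with the earlier bound.** The table lists two-sender sum rates in bits, evaluated from Theorem 1, Theorem 4 (Appendix D) and (5). The column for $C^{\rm NS}$ is also the new upper bound on $C^{\rm Q}$.

| Channel | Classical | $C^{\rm NS}=C^{\rm A}$ | Bound (5) |
|---|---|---|---|
| Gaussian, $P_1=P_2=1$ | 0.792 | 0.857 | 0.928 |
| Gaussian, $P_1=P_2=10$ | 2.196 | 2.310 | 2.569 |
| Binary adder | 1.500 | 1.543 | 1.585 |

**Growth with the number of senders.** As $P\to\infty$, (7) gives $\Phi_K(P)-\frac12\log(1+P)\to\frac12\log c_K$, where
$$c_K=\max_{0\le\rho\le1}\,(1-\rho)\Bigl(\frac{1+(K-1)\rho}{1+(K-2)\rho}\Bigr)^K.$$
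The maximizer is $\rho=2/(3+\sqrt{4K+1})$.

| $K$ | 2 | 6 | 12 | 20 | 90 | $\infty$ |
|---|---|---|---|---|---|---|
| Power gain $c_K$ | 1.185 | 1.520 | 1.736 | 1.885 | 2.246 | $e$ |
| Rate gain in bits | 0.123 | 0.302 | 0.398 | 0.457 | 0.584 | 0.721 |

## 7 DISCUSSION

In the cases solved here, jointly Gaussian inputs are optimal for non-signaling senders on the Gaussian channel, and a quantum system at the receiver adds nothing. The bounds meet because a noisier version of the output makes the optimal inputs independent.

**Many weak senders.** When each sender holds a vanishing share of the total power, (22) determines the limiting sum capacity for every power profile. For $P\le1$ the limit is $P/2$, which is the classical capacity with unlimited bandwidth.

**Cases left open.** For three or more senders, we have not determined the full region or the exact sum capacity at unequal powers. Theorems 2 and 3 give bounds in these cases. For two multi-antenna senders, we have determined the sum capacity but not the full region.

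**Quantum realizability.** We do not claim that our boxes can be implemented with entanglement. Our results bound $\mathcal C^{\rm Q}$ from outside and do not determine it.

---

# Supplementary Material

## A DEFINITIONS AND STANDARD FACTS

**Quantum side information.** For a classical variable $T$, let $H(E\mid T)$ be the average von Neumann entropy of the conditional state of $E$. It lies in $[0,\log\dim E]$. For classical $U,V,T$, put
$$\begin{aligned}I(U;E\mid T)&=H(E\mid T)-H(E\mid U,T),\\I(U;V,E\mid T)&=I(U;V\mid T)+I(U;E\mid V,T),\\I(U;V\mid E,T)&=I(U;V,E\mid T)-I(U;E\mid T).\end{aligned}$$
These quantities obey the chain rule. By strong subadditivity (Lieb and Ruskai, 1973), they are nonnegative and satisfy data processing.

**Maximum entropy.** A random vector $\xi$ with a density and second-moment matrix $A$ has $h(\xi)\le\frac12\log\det(2\pi eA)$.

**Type classes** (Csiszár and Körner, 2011). Let $\pi$ be a law on a finite product alphabet $\mathcal A$, with $n\pi$ integer-valued. Let $p$ be uniform on the length-$n$ sequences of type $\pi$, and put $\kappa=(n+1)^{|\mathcal A|}$. Each marginal $p_S$ is uniform on the type class of $\pi_S$, whose size lies between $\kappa^{-1}e^{nH(X_S)}$ and $e^{nH(X_S)}$. Hence, for $k\notin S$,
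$$p_S\le\kappa\,\pi_S^{\otimes n},\qquad\frac{p(x_k\mid x_S)}{p_k(x_k)}\le\kappa\,e^{nI(X_k;X_S)}\le\kappa\,e^{nI(X_k;X_{-k})}.\tag{23}$$

**Chernoff bound.** Let $0<\varepsilon<1$. The average of $L$ independent variables with mean $1$ and values in $[0,b]$ differs from $1$ by more than $\varepsilon$ with probability at most $2\exp(-\varepsilon^2L/(3b))$.

**Semicontinuity** (Posner, 1975). Relative entropy on Euclidean space is jointly lower semicontinuous under weak convergence of its two arguments.

## B AUXILIARY LEMMAS

### B.1 Splitting the Message Information

**Lemma 1** (Block inequality). *Consider an assisted code with error probability $p_{\rm e}$, and let $W^n$ be a garbling of $Y^n$. For every $S$,*
$$(1-p_{\rm e})H(M_S)-\log2\le I(X_S^n;Y^n\mid W^n,X_{S^c}^n)+\sum_{k\in S}I(X_k^n;W^n\mid X_{-k}^n).$$

*Proof.* We omit the superscript $n$. All quantities below are finite, since $M$ and $X$ take finitely many values and $E$ is finite-dimensional. Put
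$$O=(M_{S^c},X_{S^c},E),\qquad O_k=(M_{-k},X_{-k},E).$$
Condition (3) and the independence of the messages give $I(M_k;O_k)=0$. Applying (3) to each $k\in S$ also gives $I(M_S;O)=0$.

By Fano's inequality and data processing, the left side of the claim is at most
$$I(M_S;Y,W,O)=I(M_S;W\mid O)+I(M_S;Y\mid W,O).\tag{24}$$
Given $X$, the pair $(Y,W)$ is independent of $(M,E)$. The second term of (24) therefore satisfies
$$I(M_S;Y\mid W,O)\le I(M,E,X_S;Y\mid W,X_{S^c})=I(X_S;Y\mid W,X_{S^c}).$$

Expand the first term of (24) by the chain rule. In the summand for $k\in S$, every conditioning variable is part of $O_k$. Hence
$$\begin{aligned}I\bigl(M_k;W\mid O,(M_l)_{l\in S,\,l<k}\bigr)&\le I(M_k;W,O_k)=I(M_k;W\mid O_k)\\&\le I(M,E,X_k;W\mid X_{-k})=I(X_k;W\mid X_{-k}).\end{aligned}$$
Summing over $k\in S$ proves the lemma. ∎

### B.2 Completing Weights to a Non-Signaling Box

**Lemma 2** (Exact completion). *Let $\theta,\varepsilon\in(0,1)$ satisfy*
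$$(1+\theta+\theta\varepsilon)^K-(1+\theta)^K\le(1-\theta)^K.\tag{25}$$
*For each $S\subseteq[K]$, let $w_S(j_S|m_S)\ge0$ be weights on finite index sets, with $w_\emptyset=1$. Suppose that, for all $S$, all $k\notin S$ and all arguments,*
$$\Bigl|\sum_{j_k}w_{S\cup\{k\}}(j_S,j_k\mid m_S,m_k)-w_S(j_S|m_S)\Bigr|\le\varepsilon\,w_S(j_S|m_S).\tag{26}$$
*Then there is a non-signaling box $Q$, in which party $k$ inputs $m_k$ and receives an index $j_k$ or a symbol $\bot$, such that $Q(j|m)=\theta^Kw_{[K]}(j|m)$ whenever $j$ contains no $\bot$.*

*Proof.* For an outcome in which exactly the parties in $S$ receive an index, define
$$Q(j_S,\bot_{S^c}\mid m):=\sum_{S\subseteq T\subseteq[K]}(-1)^{|T\setminus S|}\,\theta^{|T|}\sum_{j_{T\setminus S}}w_T(j_T|m_T).\tag{27}$$
The case $S=[K]$ gives the required values.

**Step 1: positivity.** By repeated use of (26), the inner sum in (27) differs from $w_S$ by at most $[(1+\varepsilon)^{|T\setminus S|}-1]\,w_S$. With $u=K-|S|$, the binomial theorem gives
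$$Q(j_S,\bot_{S^c}\mid m)\ge\theta^{|S|}w_S\Bigl[(1-\theta)^u-\bigl((1+\theta+\theta\varepsilon)^u-(1+\theta)^u\bigr)\Bigr].$$
The bracket decreases in $u$, and it is nonnegative at $u=K$ by (25).

**Step 2: marginals.** Fix $k$ and a set $S$ not containing $k$. To sum over the output of party $k$, we add (27) for $S$ to the sum over $j_k$ of (27) for $S\cup\{k\}$. Each term with $k\in T$ appears twice, with opposite signs. What remains is (27) with $[K]$ replaced by $[K]\setminus\{k\}$, and this does not involve $m_k$. Thus $Q$ is non-signaling. Summing out every party in turn leaves $w_\emptyset=1$, so $Q$ is normalized. ∎

## C DEFERRED PROOFS

### C.1 Proof of Proposition 2

Take a sequence of codes that achieves the rate tuple. For the code of length $n$, let $\Sigma^{(n)}$ be the second-moment matrix of the input vector, averaged over the $n$ channel uses. These matrices are feasible, so a subsequence converges to a feasible $\Sigma$.

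Fix $S$ and $0\preceq B\prec I$, and apply the garbling (13) independently at each channel use. For any linear map $L$, the chain rule, the maximum-entropy bound and concavity of $\log\det$ give
$$\begin{aligned}h(Y^n\mid W^n,X^n_{S^c})&\le\sum_{i=1}^nh\bigl(Y_i-L(W_i,X_{S^c,i})\bigr)\\&\le\frac n2\log\det\bigl(2\pi e\,A_S(\Sigma^{(n)},L)\bigr).\end{aligned}$$
In the same way,
$$h(W^n\mid X_{-k}^n)\le\frac n2\log\det\bigl(2\pi e\,A'_k(\Sigma^{(n)},L)\bigr).$$
The channel is memoryless, so $h(Y^n\mid W^n,X^n)=n\,h(Y\mid W,X)$ and $h(W^n\mid X^n)=n\,h(W\mid X)$.

Minimize over each linear map. Lemma 1 and (16) then give
$$(1-p_{\rm e})H(M_S)-\log2\le n\,G_S(\Sigma^{(n)},B).$$
Divide by $n$ and pass to the limit along the subsequence. Upper semicontinuity gives $R(S)\le G_S(\Sigma,B)$. The matrix $\Sigma$ does not depend on $S$ or $B$, and continuity of (15) extends the bound to all $0\preceq B\preceq I$. ∎

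### C.2 Proof of Proposition 3

For an input law $\pi$, let $\mu$ be the joint law of $(X,Y)$. Let $\nu_S$ be the product of the marginals $\pi_k$, $k\in S$, with the law of $(X_{S^c},Y)$. Put $D_S=D(\mu\,\|\,\nu_S)$ and $I_k=I(X_k;X_{-k})$. For both finite and Gaussian inputs,
$$F_S=D_S-\sum_{k\in S}I_k.\tag{28}$$
Since $\mathcal C^{\rm NS}$ is closed and every $F_S$ is positive, we may assume that $R(S)<F_S$ for all $S$.

In Steps 1–4, the law $\pi$ has finite support and rational probabilities. For a Gaussian channel, it also satisfies $\mathbb E\|X_k\|^2\le P_k$. Step 5 removes the first two restrictions.

**Step 1: lists and weights.** Choose $\gamma>0$ with $R(S)+(K+2)\gamma\le F_S$ for all $S$. Fix $\theta$ and $\varepsilon$ satisfying (25). Take $n$ with $n\pi$ integer-valued, and let $p$ and $\kappa$ be as in (23). Other lengths are handled by padding with a bounded number of symbols.

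Sender $k$ has $\lceil e^{nR_k}\rceil$ messages. Each message receives a list of $L_k=\lceil e^{n(I_k+\gamma)}\rceil$ codewords $c_k(m_k,j_k)$. All codewords are drawn independently, those of sender $k$ from $p_k$. Writing $c_S=(c_k(m_k,j_k))_{k\in S}$, define $w_\emptyset=1$ and
$$w_S(j_S|m_S):=\frac{p_S(c_S)}{\prod_{k\in S}L_k\,p_k(c_k(m_k,j_k))}.$$

**Step 2: the weights satisfy (26).** Fix $S$, an index $k\notin S$, and $m_S,j_S,m_k$. Condition on $c_S$. If $p_S(c_S)=0$, both sides of (26) vanish. Otherwise,
$$\frac{\sum_{j_k}w_{S\cup\{k\}}}{w_S}=\frac1{L_k}\sum_{j_k}\frac{p(c_k(m_k,j_k)\mid c_S)}{p_k(c_k(m_k,j_k))}.$$
The summands on the right are independent and have mean $1$. By (23), they lie in $[0,\kappa e^{nI_k}]$. This instance of (26) therefore fails with probability at most $2\exp(-\varepsilon^2e^{n\gamma}/(3\kappa))$. There are only $e^{O(n)}$ instances, so all of them hold with probability tending to one.

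**Step 3: decoding.** Let $\imath_S=\log(d\mu/d\nu_S)$, and let $\imath_S^n$ be its sum over the $n$ channel uses. Say that $(m,j)$ *passes* if
$$\imath_S^n\bigl(c(m,j),Y^n\bigr)\ge n(D_S-\gamma)\qquad\text{for all nonempty }S.$$
If exactly one pair passes, the decoder outputs its message tuple. Otherwise it outputs a fixed tuple. Let $\lambda(m,j)$ be the probability that it fails to output $m$ when $c(m,j)$ is sent, and let $U$ be the average over $m$ of
$$\sum_jw_{[K]}(j|m)\,\lambda(m,j).$$

The factor $w_{[K]}(j|m)\prod_kL_k$ is the likelihood ratio of $p$ against $\prod_kp_k$ at $c(m,j)$. Thus $\mathbb E U$ is the average over $(m,j)$ of the error probability in a modified experiment. In that experiment, the transmitted tuple $c(m,j)$ is drawn from $p$, and all other codewords are drawn independently as before.

The transmitted tuple then has type exactly $\pi$. Given this tuple, $\imath_S^n$ is a sum of independent terms with total mean $nD_S$. Their variances are bounded. This is clear for finite alphabets, and for a Gaussian channel it follows from $|\imath_S(x,y)|=O(1+\|y\|)$ on the support of $\pi$. By Chebyshev's inequality, the transmitted pair passes with probability tending to one.

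Now consider a pair $(m',j')$ with $(m'_k,j'_k)\neq(m_k,j_k)$ exactly for $k\in S$. Its codewords for $k\in S$ are independent of each other and of $(c_{S^c},Y^n)$. By (23), the law of $(c(m',j'),Y^n)$ is at most $\kappa^{K+1}\nu_S^{\otimes n}$. Markov's inequality for $e^{\imath_S^n}$ shows that this pair passes with probability at most $\kappa^{K+1}e^{-n(D_S-\gamma)}$.

By (28) and the choice of $\gamma$, there are at most $4^Ke^{n(D_S-2\gamma)}$ such pairs. Summing over $S$, some wrong pair passes with probability at most $8^K\kappa^{K+1}e^{-n\gamma}$. Hence $\mathbb EU\to0$.

**Step 4: the box.** By Steps 2 and 3 and Markov's inequality, there are fixed codebooks that satisfy (26) and have $U\to0$. The senders use the box of Lemma 2. Sender $k$ transmits $c_k(m_k,j_k)$ on receiving $j_k$, and $c_k(m_k,1)$ on receiving $\bot$. These local maps preserve (3).

On a Gaussian channel, each codeword of sender $k$ has energy $n\,\mathbb E\|X_k\|^2\le nP_k$. By (26), $\sum_jw_{[K]}(j|m)\ge(1-\varepsilon)^K$. The success probability is therefore at least
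$$\theta^K\bigl[(1-\varepsilon)^K-U\bigr].$$
We may take $\theta$ arbitrarily close to $1$ and then $\varepsilon$ arbitrarily small. A diagonal choice gives vanishing error probability.

**Step 5: general inputs.** For a finite-alphabet channel, $F_S$ is continuous in $\pi$, so rational laws suffice.

For a Gaussian input, round each coordinate toward zero to the grid $2^{-l}\mathbb Z\cap[-l,l]$. This strictly reduces each power. By data processing, it does not increase any $I_k$. Next perturb the probabilities to rational values while keeping the power constraints. Choose the perturbation so that the law moves by at most $1/l$ in total variation and each $I_k$ by at most $1/l$.

As $l\to\infty$, the resulting laws $\mu^{(l)}$ and $\nu_S^{(l)}$ converge weakly to $\mu$ and $\nu_S$. Lower semicontinuity and (28) give $\liminf_lF_S^{(l)}\ge F_S$. For large $l$ we thus have $R(S)<F_S^{(l)}$ for all $S$, and Steps 1–4 apply. ∎

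### C.3 The Cut-Set Bound Allows an Unbounded Power Gain

Fix $c\ge1$ and $K\ge8c$. On channel (1), take Gaussian inputs with equal powers and all correlations equal to $1/2$. For $|S|=\alpha K$,
$$V_S=\frac{\alpha P}{2}\cdot\frac{1+1/K}{1-\alpha+1/K}.$$
We show that equal rates with sum $\frac12\log(cP)$ satisfy (5) for all large $P$. This amounts to $1+V_S\ge(cP)^\alpha$.

Put $\alpha_0=1-1/(8c)$. For $\alpha\ge\alpha_0$ we have $V_S\ge cP$, which suffices once $cP\ge1$. For $\alpha\le\alpha_0$ we use $V_S\ge\alpha P/2$. The function $\log(1+\alpha P/2)-\alpha\log(cP)$ is concave in $\alpha$, vanishes at $0$, and is positive at $\alpha_0$ for large $P$. It is therefore nonnegative on $[0,\alpha_0]$. Since $c$ was arbitrary, (5) does not imply (8) with any constant in place of $e$. ∎

## D APPLICATION TO THE BINARY ADDER CHANNEL

The binary adder channel has $X_1,X_2\in\{0,1\}$ and $Y=X_1+X_2\in\{0,1,2\}$. In this appendix rates are in bits, and $h_2$ is the binary entropy function. The classical sum capacity is $3/2$. With a box that includes the receiver, it is $\log_23$ (Yao and Jafar, 2026).

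**Theorem 4** (Binary adder channel). *The region $\mathcal C^{\rm NS}=\mathcal C^{\rm A}$ is the union over $0\le\alpha\le1/2$ of the sets*
$$R_1\le h_2(\alpha),\qquad R_2\le h_2(\alpha),\qquad R_1+R_2\le2h_2(\alpha)-\alpha.\tag{29}$$
*In particular, $C^{\rm Q}\le C^{\rm NS}=\log_2(3/2+\sqrt2)\approx1.5431$.*

*Proof.* Let $\pi_\alpha$ be the law of two uniform bits that differ with probability $\alpha$. Under this law, $H(X_k\mid X_{-k})=h_2(\alpha)$ and $H(X_1,X_2\mid Y)=\alpha$. Each input is determined by the other input and $Y$. The bounds in (29) are therefore the values $F_S$, and Proposition 3 gives achievability for $0<\alpha\le1/2$. The set with $\alpha=0$ is the origin.

For the converse, let $\pi$ be a limit point of the time-averaged input laws of a sequence of codes. Apply Lemma 1 with a memoryless garbling whose output alphabet is finite. The chain rule and concavity of conditional entropy give
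$$\begin{aligned}R_k&\le H(X_k\mid X_{-k}),\\R_1+R_2&\le H(Y\mid W)+\sum_{k=1}^2\bigl[H(W\mid X_{-k})-H(W\mid X)\bigr]=G,\end{aligned}$$
all evaluated at $\pi$. The first line uses a constant $W$. The right sides are concave in $\pi$.

We use only garblings that respect complementation of both inputs. Averaging $\pi$ with its complement then cannot decrease the right sides, so we may assume $\pi=\pi_\alpha$ for some $\alpha\in[0,1]$.

If $\alpha=0$, both rates vanish. If $\alpha>1/2$, a constant $W$ gives $R_1+R_2\le h_2(\alpha)+1-\alpha\le3/2$. The pair then lies in the set (29) with parameter $1/2$.

For $0<\alpha\le1/2$, choose $\beta\in(0,1/2]$ with $2\beta(1-\beta)=\alpha$. Define a binary garbling by
$$\Pr(W=1\mid Y=y)=\frac{\beta^y(1-\beta)^{2-y}}{\beta^y(1-\beta)^{2-y}+(1-\beta)^y\beta^{2-y}}.$$
Complementing both inputs exchanges the two values of $W$, as required. Under $\pi_\alpha$, the inputs are independent Bernoulli$(\beta)$ variables given $W=1$, and independent Bernoulli$(1-\beta)$ variables given $W=0$. By (12), $G=F=2h_2(\alpha)-\alpha$, which proves the converse.

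Finally, $2h_2(\alpha)-\alpha$ is maximized at $\alpha=\sqrt2-1$. Its value there is $2\log_2(1+2^{-1/2})=\log_2(3/2+\sqrt2)$. ∎
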